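\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qvec}{{\bf q}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Signs of breather profiles, from core to tail, in lattices of coupled anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resonant periods are known to separate in-phase from anti-phase discrete breathers when the on-site potential is generic. We remove the genericity assumption for two explicit infinite dimensional classes of potentials, which contain the Lennard-Jones, Morse, Toda and Gaussian wells. In these classes every harmonic allowed by symmetry is present in every oscillation, with an explicit sign. We then determine the profile of a weakly coupled breather at all sites simultaneously, in any dimension. For the chain, the conjectured classification of tails is proved along the whole breather branch, apart from isolated points.
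\end{abstract}

\section{Introduction}

A discrete breather is a time periodic, spatially localized motion of a lattice of nonlinear oscillators \cite{FW}. The standard model is
\begin{equation}\label{KG}
\ddot q_m-\alpha\sum_{n\sim m}(q_n-q_m)+V'(q_m)=0,\qquad m\in\Z^d,
\end{equation}
where the sum runs over nearest neighbours, $V(0)=V'(0)=0$ and $V''(0)=1$. MacKay and Aubry \cite{MA} constructed breathers by continuing the $T$-periodic motion of a single oscillator from $\alpha=0$.

Haskins and Speight \cite{HS} studied the shape of these solutions for $d=1$. They called a breather in-phase (IPB) or anti-phase (APB) according as the neighbours of the central site start on the same side of equilibrium as that site or on the opposite side. For six standard potentials they found numerically that the type changes at resonant periods $T=2\pi n$. They showed that it must change if the $n$-th Fourier coefficient of the uncoupled oscillation is nonzero, and proved that the potentials for which this coefficient vanishes form, locally, a submanifold of codimension 1. That theorem does not decide the question for any given potential. They also used the linearization of Flach \cite{Fl} to predict where in the $(T,\alpha)$ plane the tail has constant sign and where it alternates, and asked for a rigorous justification.

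Pelinovsky and Sakovich \cite{PS} later found the leading Taylor coefficient in $\alpha$ at each fixed site, and analysed the 1:3 resonance of the quartic potential. Their expansion is not uniform in the site, so it does not describe the tail at a fixed $\alpha>0$. The localization estimates of \cite{MA,BM} are uniform, but they are upper bounds and carry no information on signs.

Our main result, Theorem \ref{signs}, replaces ``generic'' by ``every'' in two large classes of potentials. It gives the strict sign of each harmonic at each energy. We know of earlier results of this kind only where the motion can be solved explicitly. With three such classical cases added, it covers all six potentials of \cite{HS}, at all resonances. We then pass from the three central sites to the whole profile. Theorem \ref{profile} gives an approximation whose relative error is uniform over $\Z^d$. Theorem \ref{tail} proves the tail classification of \cite{HS} along the whole branch, except at isolated points, with no smallness condition on $\alpha$.

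\section{The harmonics of one-site breathers}

Throughout, $V$ is $C^3$ on an open interval containing $0$ and is normalized as above. An \emph{oscillation} is a periodic solution of
\begin{equation}\label{osc}
\ddot x+V'(x)=0
\end{equation}
with range $[x_-,x_+]$, where $x_-<0<x_+$ and $V'$ has the sign of its argument on this range. We take $x(0)=x_+$, and write $E$ for the energy, $T=2\pi/\omega$ for the minimal period, and
$$
x(t)=\sum_{k\in K}c_k\cos k\omega t.
$$
Here $K=\{0,1,2,\dots\}$ unless $V$ is even. If $V$ is even, then $x(t+T/2)=-x(t)$ and we put $K=\{1,3,5,\dots\}$.

\begin{defn}
$V$ is {\rm anharmonic} at $x$ if $dT/dE\neq0$ there. The period $T$ is {\rm nonresonant} if $k\omega\ne1$ for all $k\in K$.
\end{defn}

\begin{defn}
$C_{T,j}$ is the Banach space of even $T$-periodic $C^j$ functions whose harmonics lie in $K$. The space $\Omega$ consists of the sequences $(q_m)_{m\in\Z^d}$ tending to $0$ in $C_{T,2}$, with the supremum norm.
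\end{defn}

\begin{thm}[MacKay--Aubry \cite{MA}]\label{MAthm}
Let $V$ be anharmonic at $x$ and let $T$ be nonresonant. For small $|\alpha|$, equation (\ref{KG}) has a locally unique $C^1$ family of solutions $\qvec_\alpha\in\Omega$ which reduces to $q_m=\delta_{m0}\,x$ at $\alpha=0$. The family is analytic if $V$ is.
\end{thm}

This version has the same proof as the original. At $\alpha=0$ the linearization is diagonal, with the invertible blocks $\partial_t^2+V''(x)$ and $\partial_t^2+1$ from $C_{T,2}$ to $C_{T,0}$, so the implicit function theorem applies.

Put
\begin{equation}\label{S}
\beta_k=\frac1{1-k^2\omega^2},\qquad S_\ell(T)=\sum_{k\in K}c_k\beta_k^{\,\ell}.
\end{equation}
At a neighbour of the origin, $\chi=\partial_\alpha q_m|_{\alpha=0}$ solves $\ddot\chi+\chi=x$, so $q_m(0)=\alpha S_1+o(\alpha)$. The breather is thus an IPB if $S_1>0$ and an APB if $S_1<0$. In \cite{HS}, $S_1$ is called $\chi_1(0)$.

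\section{Signs of the harmonics}

Our asymmetric class expresses the idea of a repulsion whose range is shorter than that of the attraction.

\begin{defn}
$V$ is of {\rm Laplace type} if, on an interval $(x_*,\infty)$ containing $0$,
$$
-V'(x)=\int_{[0,\infty)}e^{-px}\,d\nu(p),
$$
where the integral converges absolutely and the signed measure $\nu$ satisfies $(p-p_0)\,d\nu(p)\ge0$ for some $p_0\geq0$.
\end{defn}

The Morse potential $\frac12(1-e^{-x})^2$ has $\nu=\delta_2-\delta_1$, and the Toda potential $e^{-x}+x-1$ has $\nu=\delta_1-\delta_0$. The Mie potential with exponents $a>b>0$, translated so that its equilibrium is at $0$, has
$$
-V'=\frac{(1+x)^{-a-1}-(1+x)^{-b-1}}{a-b},\qquad
d\nu=\Big(\frac{p^a}{\Gamma(a+1)}-\frac{p^b}{\Gamma(b+1)}\Big)\frac{e^{-p}\,dp}{a-b}.
$$
The Lennard-Jones potential is the case $(a,b)=(12,6)$.

\begin{defn}
An even potential $V\not\equiv x^2/2$ on $\R$ is of {\rm Stieltjes type} if
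$$
V'(x)=(1-\gamma V(x))\,R(x),\qquad R(x)=\int\frac{x\,d\sigma(r)}{1+rx^2},
$$
for some $\gamma\ge0$ and some compactly supported probability measure $\sigma$ on $[0,\infty)$.
\end{defn}

Note that $1-\gamma V=\exp(-\gamma\int_0^xR)>0$, and that $V'(x)/x$ has negative derivative for $x>0$. The Gaussian well $1-e^{-x^2/2}$ has $\gamma=1$, $\sigma=\delta_0$. Other examples are $1-(1+x^2/2a)^{-a}$ for $a>0$, $\frac12\tanh^2x$ and $\log\cosh x$. Potentials of either type are real analytic.

The six \emph{standard potentials} of \cite{HS} are the Morse, Lennard-Jones and Gaussian potentials, the cubic $x^2/2-x^3/3$, the quartic $x^2/2-x^4/4$ and the Frenkel-Kontorova potential $1-\cos x$. Each has exactly one oscillation of each period $T>2\pi$ and is anharmonic there (see the appendix).

We need two lemmas. Write $\av{\cdot}$ for the mean over $\theta\in\R/2\pi\Z$. Let $\mathcal D$ be the cone of continuous functions $u=\sum_{j\ge1}u_j\cos j\theta$ with all $u_j\ge0$. The Fej\'er means at $\theta=0$ show that $\sum u_j<\infty$ for such $u$. The first lemma is the one-spin case of Ginibre's correlation inequality \cite{Gi}. We repeat his argument to obtain strictness.

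\begin{lemma}\label{gin}
Let $u\in\mathcal D$, $k\ge1$ and $Z(p)=\av{e^{pu}}$. Then $g_k(p)=\av{e^{pu}\cos k\theta}/Z(p)$ is nondecreasing on $[0,\infty)$, and is strictly increasing if $u_1>0$.
\end{lemma}
{\bf Proof:} The quantity $2Z^2g_k'$ is the mean over $(\theta,\theta')$ of
$$
(\cos k\theta-\cos k\theta')\,(u(\theta)-u(\theta'))\,e^{p(u(\theta)+u(\theta'))}.
$$
The substitution $\theta=\phi+\psi$, $\theta'=\phi-\psi$ preserves means on the torus. It turns the three factors into
$$
-2\sin k\phi\sin k\psi,\qquad -2\sum_j u_j\sin j\phi\sin j\psi,\qquad \exp\Big(2p\sum_j u_j\cos j\phi\cos j\psi\Big).
$$
Expanding the exponential gives the absolutely convergent series
$$
g_k'=\frac2{Z^2}\sum_{n\ge0}\frac{(2p)^n}{n!}\sum_{j,j_1,\dots,j_n}u_ju_{j_1}\cdots u_{j_n}
\av{\sin k\phi\,\sin j\phi\,\cos j_1\phi\cdots\cos j_n\phi}^2 .
$$
Every term is nonnegative. Since $\av{\sin k\phi\sin\phi\cos^{k-1}\phi}=2^{-k}$, the term with $n=k-1$ and all indices equal to $1$ is positive when $p>0$ and $u_1>0$. $\Box$

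\begin{lemma}\label{cone}
Let $V$ be of Laplace type and $F=-V'$. Let $u\in\mathcal D$ and $b\in\R$ be such that $b-u>x_*$ and $\av{F(b-u)}=0$. Then $\av{F(b-u)\cos k\theta}\ge0$ for all $k\ge1$, with strict inequality if $u_1>0$.
\end{lemma}
{\bf Proof:} The hypothesis says that $\int e^{-pb}Z(p)\,d\nu(p)=0$. Hence
$$
\av{F(b-u)\cos k\theta}=\int\big(g_k(p)-g_k(p_0)\big)e^{-pb}Z(p)\,d\nu(p).
$$
The measure $\nu$ is not concentrated at $p_0$, since $F(0)=0$ and $F\not\equiv0$. Now apply Lemma \ref{gin}. $\Box$

\begin{thm}\label{signs}
Every oscillation has the following properties.
\begin{itemize}
\item[(a)] If $V$ is of Laplace type, or is the cubic potential, then $c_k$ is nonzero and has sign $\epsilon_k=(-1)^{k+1}$ for all $k\ge1$.
\item[(b)] If $V$ is of Stieltjes type, or is the quartic or Frenkel-Kontorova potential, then $c_k$ is nonzero and has sign $\epsilon_k=(-1)^{(k-1)/2}$ for all odd $k$.
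\end{itemize}
\end{thm}
The cubic, quartic and Frenkel-Kontorova cases are classical facts about elliptic functions, recalled in the appendix. We treat the two general classes.

\medskip\noindent
{\bf Proof of (a):} Write
$$
y(\theta)=x(T/2+\theta/\omega)=c_0-u(\theta),
$$
so that $u_k=(-1)^{k+1}c_k$ and $\omega^2y''=F(y)$. It suffices to show that $u\in\mathcal D$. Indeed, $u_1>0$ because $u$ decreases strictly on $[0,\pi]$, and $\av{F(y)}=0$. Lemma \ref{cone} then gives
$$
k^2\omega^2u_k=2\av{F(y)\cos k\theta}>0.
$$
We shall obtain $u$ as a limit of fixed points in $\mathcal D$. The use of cones of monotone functions for such purposes is familiar from the theory of solitary waves \cite{BBB}.

\emph{Step 1: fixing the mean.} Suppose first that $\nu$ has compact support, so that $F$ is defined on $\R$. For any continuous $v$,
$$
e^{p_0b}\av{F(b-v)}=\int e^{-(p-p_0)b}\av{e^{pv}}\,d\nu(p)
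$$
has negative derivative in $b$. The case $v=0$ shows that $F(\xi)$ has the sign of $-\xi$ for all real $\xi$. Therefore $\av{F(b-v)}=0$ has exactly one root $b(v)$, and it lies in $[\min v,\max v]$. This bound and uniqueness imply that $b(v)$ is continuous in the uniform norm.

\emph{Step 2: a fixed point.} Put $\Delta=x_+-x_-$ and
$$
\mathcal C=\{v\in\mathcal D:\ v\text{ is nonincreasing on }[0,\pi],\ v(0)-v(\pi)=\Delta\}.
$$
This set is nonempty, convex, closed and bounded in the uniform norm. Fix $\delta>0$. For $v\in\mathcal C$, let $w$ be the even periodic solution of mean zero of
$$
-w''=F(b(v)-v)+\delta\cos\theta.
$$
By Lemma \ref{cone}, $w\in\mathcal D$. On $[0,\pi]$ the function $F(b(v)-v)$ is first nonnegative and then nonpositive, and its integral is zero. Its integral over $[0,\theta]$ is therefore nonnegative, so $w'\le-\delta\sin\theta$ on $[0,\pi]$. In particular $w(0)-w(\pi)\ge2\delta$. Thus
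$$
v\longmapsto \frac{\Delta\, w}{w(0)-w(\pi)}
$$
maps $\mathcal C$ continuously into a subset of $\mathcal C$ which is bounded in $C^2$. By Schauder's theorem it has a fixed point $v_\delta$. The function $y_\delta=b(v_\delta)-v_\delta$ is even, is nondecreasing on $[0,\pi]$, and satisfies, for some $\omega_\delta>0$,
\begin{equation}\label{forced}
\omega_\delta^2y_\delta''=F(y_\delta)+\delta\cos\theta,\qquad
y_\delta(0)\in[-\Delta,0],\qquad y_\delta(\pi)=y_\delta(0)+\Delta.
\end{equation}

\emph{Step 3: the limit $\delta\to0$.} Multiplying (\ref{forced}) by $y_\delta'\geq0$ and integrating over $[0,\pi]$ gives
$$
|V(y_\delta(0)+\Delta)-V(y_\delta(0))|\le\delta\Delta.
$$
The function $V(\xi+\Delta)-V(\xi)$ increases strictly on $[-\Delta,0]$ and vanishes at $x_-$. Hence $y_\delta(0)\to x_-$ and $y_\delta(\pi)\to x_+$.

Now $z_\delta(t)=y_\delta(\omega_\delta t)$ solves (\ref{osc}) up to a force of size $\delta$, and $\dot z_\delta(0)=0$. So it converges in $C^1$ on bounded intervals to $z(t)=x(T/2+t)$. We have $\dot z_\delta\ge0$ on $[0,\pi/\omega_\delta]$, whereas $\dot z<0$ just after $T/2$. This gives $\limsup\pi/\omega_\delta\le T/2$. Also $z_\delta(\pi/\omega_\delta)\to x_+$, whereas $z<x_+$ on $[0,T/2)$. This gives $\liminf\pi/\omega_\delta\ge T/2$. Thus $\omega_\delta\to\omega$, $y_\delta\to y$ uniformly, and $u\in\mathcal D$.

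\emph{Step 4: general $\nu$.} For large $L$, replace $\nu$ by $\nu|_{[0,L]}+\nu((L,\infty))\,\delta_{p_0}$. This preserves the sign condition and $F(0)=0$, and the exact value of $V''(0)$ was not used above. As $L\to\infty$ the new potentials converge to $V$ in $C^2$ near $[x_-,x_+]$. Since $V'(x_\pm)\neq0$, their oscillations with lower turning point $x_-$ converge to $x$, and the periods converge to $T$. As $\mathcal D$ is closed, $u\in\mathcal D$. $\Box$

\medskip\noindent
{\bf Proof of (b):} Let $z(t)=x(t-T/4)$, which is positive on $(0,T/2)$. We claim that there is a finite positive measure $\eta$ with
\begin{equation}\label{pick}
\dot z(t)=f(\cos\omega t)\quad(0<t<T/2),\qquad f(w)=\int_{[0,1]}\frac{w\,d\eta(r)}{1-rw^2}.
\end{equation}

\emph{Step 1: complex time.} Suppose first that $\gamma>0$ and that $\sigma=\sum\sigma_j\delta_{r_j}$ is a finite sum with all $r_j>0$. Then
$$
1-\gamma V(\zeta)=\prod_j(1+r_j\zeta^2)^{-\gamma\sigma_j/(2r_j)},\qquad
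R(\zeta)=\sum_j\frac{\sigma_j}{\zeta^{-1}+r_j\zeta}.
$$
Both functions are holomorphic for $\re\zeta>0$, and $\re R>0$ there. Since $|1+r\zeta^2|\ge r(\re\zeta)^2$, the function $V$ is bounded on each half-plane $\re\zeta\ge c>0$.

Fix $\tau\in(0,T/2)$ and continue $z$ in the imaginary direction. The function $\zeta(s)=z(\tau+is)$ satisfies
$$
\zeta''=V'(\zeta),\qquad \tfrac12\zeta'^2=V(\zeta)-E,\qquad \zeta(0)=z(\tau)>0,\qquad\re\zeta'(0)=0.
$$
At any point where $\re\zeta>0$ and $\re\zeta'=0$, the energy relation shows that $V(\zeta)$ is real and at most $E$. Since $1-\gamma E>0$, at such a point
$$
\re\zeta''=(1-\gamma V(\zeta))\re R(\zeta)>0.
$$
So $\re\zeta'$ is positive for small $s>0$ and cannot have a first positive zero. It follows that $\re\zeta\ge z(\tau)$ and that $\zeta'$ is bounded. The solution therefore exists for all $s\ge0$, with $\re\zeta'>0$ for $s>0$.

Each of these continuations is holomorphic in a thin rectangle about any finite piece of its ray, and neighbouring ones agree by uniqueness. Hence $z$ is holomorphic in the half-strip $0<\re t<T/2$, $\im t>0$, and there $\im\dot z=-\re\zeta'<0$. By reflection it extends to the full strip.

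The map $w=\cos\omega t$ takes this strip conformally onto $\C\setminus\{w\in\R:|w|\ge1\}$, and takes its upper half onto the lower half-plane. Thus $\dot z=f(w)$, where $f$ is real on $(-1,1)$ and maps each half-plane into itself. Moreover $f$ is odd, because $\dot z(T/2-t)=-\dot z(t)$. Taking the odd part of the Nevanlinna representation (see the appendix) gives (\ref{pick}).

\emph{Step 2: general $\gamma$ and $\sigma$.} Approximate $\gamma$ by positive numbers, and approximate $\sigma$ weakly by measures as in Step 1 with uniformly bounded supports. The potentials converge in $C^2$ on bounded intervals. Their oscillations of amplitude $x_+$ converge in $C^1$, together with their periods, so the functions $f$ converge pointwise on $(-1,1)$. The measures $\eta$ have mass at most $2f(1/2)$. A weak limit of a subsequence gives (\ref{pick}) in general.

\emph{Step 3: strictness.} We have $f(w)=\sum_{j\ge0}\eta_jw^{2j+1}$, where $\eta_j=\int r^jd\eta\ge0$ and $\sum\eta_j=\dot z(0)<\infty$. If some $\eta_j$ vanished, $\eta$ would be concentrated at $0$. The motion would then be harmonic, which is impossible because $V'(x)/x$ decreases strictly for $x>0$. So all $\eta_j>0$. Now $\cos^{2j+1}\theta$ is a positive combination of $\cos\theta,\cos3\theta,\dots,\cos(2j+1)\theta$. Hence $\dot z=\sum_{k\text{ odd}}v_k\cos k\omega t$ with all $v_k>0$. Integrating and shifting by $T/4$ gives $c_k=(-1)^{(k-1)/2}v_k/(k\omega)$. $\Box$

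\begin{cor}\label{res}
Let $V$ be any of the potentials in Theorem \ref{signs}, and let it be anharmonic at an oscillation of period $2\pi n$, where $n\in K$ and $n\geq2$. For the nearby oscillations, $S_1(T)$ has the sign of $\epsilon_n(T-2\pi n)$. In particular, for each standard potential, every such resonance separates an IPB band from an APB band.
\end{cor}
{\bf Proof:} Only the term $k=n$ of (\ref{S}) is unbounded near $T=2\pi n$, and
$$
S_1(T)=\frac{\pi n\,c_n|_{T=2\pi n}}{T-2\pi n}+O(1).\qquad\Box
$$

For even potentials, therefore, it is the odd resonances which separate bands. The words ``even'' and ``odd'' are interchanged at this point in section 3 of \cite{HS}.

\section{Genericity for other potentials}

The results on tails below need one or two specified coefficients $c_k$ to be nonzero. Outside the classes of Theorem \ref{signs}, this holds generically, by a mild extension of the argument for Theorem 9 of \cite{HS}. Let $\mathcal P$ be the Banach space of $C^3$ functions $W$ on $\R$ which are bounded with their first three derivatives and satisfy $W(0)=W'(0)=W''(0)=0$. If $V$ is even, we require $W$ to be even. If $V$ is anharmonic at $x$, then for small $W\in\mathcal P$ the implicit function theorem gives a unique oscillation $x_W$ of $V+W$ near $x$ with the same period $T$. It is $C^1$ in $W$.

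\begin{prop}
For every finite $J\subset K$, the map $W\mapsto(c_k(x_W))_{k\in J}$ is a submersion near $0$. Its zero set is thus empty or a submanifold of codimension $|J|$.
\end{prop}
{\bf Proof:} The derivative of $x_W$ in the direction $U$ is $-L^{-1}(U'\circ x_W)$, where $L=\partial_t^2+(V+W)''(x_W)$ is symmetric and invertible. Suppose $\phi=\sum_{k\in J}a_k\cos k\omega t$ is orthogonal to all these derivatives. Then $\psi=L^{-1}\phi$ is orthogonal to every $U'\circ x_W$. Now $x_W$ is a diffeomorphism on $(0,T/2)$, and $U'$ can be any smooth bump function supported away from $0$. In the even case we use $(0,T/4)$ and the odd extension of the bump. So $\psi=0$, and hence $\phi=0$. $\Box$

\section{The whole profile at weak coupling}

Let $|m|$ denote the $\ell^1$ norm on $\Z^d$, and write $q_m=\sum_kA_{m,k}\cos k\omega t$. Put $N(\xi)=\xi-V'(\xi)=O(\xi^2)$, and let $N_{m,k}$ be the cosine coefficients of $N(q_m)$. Equation (\ref{KG}) becomes
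\begin{equation}\label{modes}
A_{m,k}=\lambda_k\Big(\sum_{n\sim m}A_{n,k}+\frac{N_{m,k}}\alpha\Big),\qquad
\lambda_k=\frac{\alpha}{1+2d\alpha-k^2\omega^2}.
\end{equation}
Let $\lambda_*=\max_{k\in K}|\lambda_k|$. We use the standard expansion of a lattice Green's function in nearest neighbour walks.

\begin{defn}
For $2d|\lambda|<1$, give a walk of length $j$ the weight $\lambda^j$. Let $h_\lambda(m)$ be the total weight of the walks from $m$ which end on their first visit to $0$, so that $h_\lambda(0)=1$. Let $G_\lambda(m,n)$ be the total weight of the walks from $m$ to $n$ which avoid $0$.
\end{defn}

All walks from $m$ to $0$ have the parity of $|m|$, so $h_{-\lambda}(m)=(-1)^{|m|}h_\lambda(m)$. For $\lambda>0$ we have $h_\lambda(m)\ge\lambda^{|m|}$.

\begin{lemma}\label{walk}
If $0<\lambda\le1/(4d)$, then $G_\lambda(m,n)\,h_\lambda(n)\le2h_\lambda(m)$.
\end{lemma}
{\bf Proof:} We may assume $m,n\neq0$. Cutting walks at their first visit to $n$ gives $G_\lambda(m,n)=H\,G_\lambda(n,n)$, where $H$ is the total weight of the initial pieces. The product $Hh_\lambda(n)$ is the part of $h_\lambda(m)$ coming from walks which visit $n$. Finally, $G_\lambda(n,n)\le\sum_j(2d\lambda)^j\le2$. $\Box$

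\begin{thm}\label{profile}
Under the hypotheses of Theorem \ref{MAthm}, there is a constant $C$ such that, for all sufficiently small $\alpha>0$,
\begin{equation}\label{unif}
\sup_{m\in\Z^d,\ t\in\R}\ \frac{\big|q_m(t)-\sum_{k\in K}c_kh_{\lambda_k}(m)\cos k\omega t\big|}{h_{\lambda_*}(m)}\le C\alpha .
\end{equation}
For each fixed $k\in K$ we also have, as $\alpha\to0$,
\begin{equation}\label{onemode}
\sup_{m\in\Z^d}\Big|\frac{A_{m,k}}{h_{\lambda_k}(m)}-c_k\Big|=O(\alpha).
\end{equation}
\end{thm}
{\bf Proof:} Constants $C$, $C_1$ are independent of $m$, $k$ and small $\alpha$. Let $M_m=\sup_t|q_m(t)|$. Nonresonance and Theorem \ref{MAthm} give
\begin{equation}\label{basic}
\frac{\alpha}{C(1+k^2)}\le|\lambda_k|\le\frac{C\alpha}{1+k^2},\qquad
|A_{0,k}-c_k|\le\frac{C\alpha}{1+k^2},\qquad M_m\le C\alpha\quad(m\ne0).
\end{equation}
Also $|A_{m,k}|\le2M_m$ and $|N_{m,k}|\le CM_m^2$. Summing (\ref{modes}) over $k$ gives
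$$
M_m\le C\alpha\max_{n\sim m}M_n+CM_m^2.
$$
For $m\ne0$ the last term can be absorbed on the left. Induction on $j$, applied to $\sup_{|m|\ge j}M_m$, then yields $M_m\le C(C_1\alpha)^{|m|}$.

Fix $c>0$ and let $c\alpha\le\lambda\le1/(4d)$. By Lemma \ref{walk},
\begin{equation}\label{key}
\frac1{h_\lambda(m)}\sum_{n\ne0}G_\lambda(m,n)M_n^2\le2\sum_{n\ne0}\frac{M_n^2}{\lambda^{|n|}}
\le C\sum_{n\ne0}\Big(\frac{C_1^2\alpha}{c}\Big)^{|n|}=O(\alpha),
\end{equation}
uniformly in $m$. The coefficients $A_{m,k}$ are bounded in $m$ and $2d|\lambda_k|<1$, so we may iterate (\ref{modes}) at the sites other than $0$. This gives
$$
A_{m,k}=h_{\lambda_k}(m)A_{0,k}+\frac{\lambda_k}\alpha\sum_{n\ne0}G_{\lambda_k}(m,n)N_{n,k}.
$$
If in addition $\lambda\ge|\lambda_k|$, then (\ref{basic}) and (\ref{key}) imply
$$
|A_{m,k}-c_kh_{\lambda_k}(m)|\le\frac{O(\alpha)}{1+k^2}\,h_\lambda(m),
$$
where the implied constant depends on $c$ but not on $m$ or $k$. Taking $\lambda=\lambda_*$ and summing over $k$ proves (\ref{unif}). Taking $\lambda=|\lambda_k|$ for fixed $k$ proves (\ref{onemode}). $\Box$

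\begin{cor}\label{allsites}
Suppose also that $|\beta_k|$ attains its maximum over $K$ only at $k_*$, and that $c_{k_*}\ne0$. Then there are $\ell_0$ and $\alpha_0>0$ with the following properties.
\begin{itemize}
\item[(a)] For $\ell\ge\ell_0$, $S_\ell$ is nonzero and has the sign of $c_{k_*}\beta_{k_*}^{\,\ell}$.
\item[(b)] For $0<\alpha<\alpha_0$, $q_m(0)$ has the sign of $S_{|m|}$ at every site where $S_{|m|}\ne0$.
\end{itemize}
\end{cor}
{\bf Proof:} Since $\lambda_k=\alpha\beta_k(1+O(\alpha))$ uniformly in $k$, there is $\vartheta<1$ such that $|\beta_k|\le\vartheta|\beta_{k_*}|$ and $|\lambda_k|\le\vartheta\lambda_*$ for $k\ne k_*$ and small $\alpha$. Walks from $m$ to $0$ have length at least $|m|$, so $|h_{\lambda_k}(m)|\le\vartheta^{|m|}h_{\lambda_*}(m)$ for these $k$. Choose $\ell_0$ with $\vartheta^{\ell_0}\sum|c_k|<|c_{k_*}|/2$. This gives (a), and with (\ref{unif}) it gives (b) for $|m|\ge\ell_0$. At each of the finitely many remaining sites, (\ref{unif}) and dominated convergence give $q_m(0)/h_{\lambda_*}(m)\to S_{|m|}/|\beta_{k_*}|^{|m|}$ as $\alpha\to0$. $\Box$

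\medskip
For a single fixed site of the chain, (b) is contained in the expansion of \cite{PS}. The point here is that one $\alpha_0$ serves for all sites.

For the standard potentials, $k_*\ge1$, so $c_{k_*}\neq0$ by Theorem \ref{signs}. Between consecutive resonances, $k_*$ is unique except at one period. Each $S_\ell$ with $\ell\geq1$ is analytic there, and by Theorem \ref{signs} it has a pole at the upper resonance, so its zeros are isolated. Corollary \ref{allsites} therefore fixes the sign at \emph{every} site for all $T$ outside a countable set. Close to a resonance $2\pi n$ with $n\geq2$, we may take $\vartheta$ small and $\ell_0=1$. The sign of $q_m(0)$ for all $m\neq0$ is then $\epsilon_n$ just above the resonance and $(-1)^{|m|}\epsilon_n$ just below it.

\section{Tail behaviour along the whole branch}

Now let $d=1$, let $V$ be analytic and anharmonic at $x$, and let $T>2\pi$ be nonresonant. Let $k_-<k_+$ be the consecutive elements of $K$ with $k_-\omega<1<k_+\omega$. No harmonic meets the phonon band while
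$$
0<\alpha<\alpha_{ex}=\tfrac14(k_+^2\omega^2-1).
$$
In this range $\lambda_*<1/2$, and $h_{\lambda_k}(m)=\mu_k^{|m|}$, where $\mu_k$ is the root in $(-1,1)$ of $\mu+\mu^{-1}=\lambda_k^{-1}$. The number $\rho=\max_k|\mu_k|$ can be attained only by $\mu_{k_-}>0$ or by $\mu_{k_+}<0$. Comparing $|\lambda_{k_\pm}|$, one finds that $\mu_{k_-}>|\mu_{k_+}|$ exactly when
$$
T<T_{trans}(\alpha)=2\pi\sqrt{\frac{k_-^2+k_+^2}{2+4\alpha}}.
$$
For $k_+=k_-+1$ this is the transition curve of \cite{HS}. To prove their prediction, one must show that the slowest mode is actually present in the nonlinear solution.

\begin{defn}
A {\rm breather branch} is a real analytic curve $s\mapsto(\alpha(s),\qvec(s))\in(0,\alpha_{ex})\times\Omega$, $0<s<s_1$, of solutions of (\ref{KG}) which equals $(s,\qvec_s)$ for small $s$.
\end{defn}

The continuation of $\qvec_\alpha$ in $\alpha$, for as long as the linearization remains invertible, is such a branch. A branch may also pass through folds.

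\begin{thm}\label{tail}
Suppose $c_{k_-}c_{k_+}\ne0$, as is always the case for the potentials of Theorem \ref{signs}. On any breather branch, for all $s$ outside a set with no accumulation point in $[0,s_1)$, there are $a_\pm\ne0$ and $\rho'<\rho$ such that
\begin{equation}\label{asym}
q_m(t)=a_-\mu_{k_-}^{|m|}\cos k_-\omega t+a_+\mu_{k_+}^{|m|}\cos k_+\omega t+O\big(\rho'^{\,|m|}\big),
\end{equation}
uniformly in $t$. In particular the exact decay factor is $\rho$. For large $|m|$, $q_m(0)$ has constant sign if $T<T_{trans}(\alpha)$ and alternating sign if $T>T_{trans}(\alpha)$.
\end{thm}
{\bf Proof:} We view the chain as a map on a space of periodic functions, as in \cite{Ja}. We then adapt the classical linearizing function of Koenigs and Poincar\'e to show that the amplitude of each mode is meromorphic in $s$. By local uniqueness and analyticity, $q_{-m}=q_m$ along the branch, so we consider $m\to+\infty$.

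\emph{Step 1: the tail map.} Let $X$ be the complex space of series $\xi=\sum_{k\in K}\xi_k\cos k\omega t$ with norm $\sum|\xi_k|$. It contains $C_{T,2}$ continuously. The norm is submultiplicative, and $N$ is odd when $V$ is even, so $N$ acts holomorphically near $0\in X$. Fix $\alpha_1\in(0,\alpha_{ex})$, put $L_\alpha=\operatorname{diag}(\lambda_k)$, and consider
$$
u_0=\xi,\qquad u_m=L_\alpha\big(u_{m-1}+u_{m+1}+\alpha^{-1}N(u_m)\big)\quad(m\ge1).
$$
Since $2\|L_{\alpha_1}\|<1$, the implicit function theorem gives a unique uniformly small solution for $\xi$ in a ball $B$ about $0$ and $\alpha$ in a complex disc $D$ about $\alpha_1$. The map $f_\alpha(\xi)=u_1$ is holomorphic in $(\alpha,\xi)$, and
$$
f_\alpha(\xi)=\Lambda_\alpha\xi+O(\|\xi\|^2),\qquad\Lambda_\alpha=\operatorname{diag}(\mu_k).
$$
Given $r$ with $\rho(\alpha_1)<r<1$, we may shrink $B$ and $D$ so that $\|f_\alpha(\xi)\|\le r\|\xi\|$.

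The branch is continuous in $\Omega$, so its tails are small locally uniformly in $s$. By uniqueness, $q_{m+1}=f_\alpha(q_m)$ for all $m\ge m_0$, with $m_0$ locally independent of $s$. In particular, $\|q_m\|=O(r^m)$ for every $r>\rho$.

\emph{Step 2: linearizing one mode.} Fix $k\in\{k_-,k_+\}$, write $\mu=\mu_k$, and consider the divisors
\begin{equation}\label{div}
\mu_{k_1}\cdots\mu_{k_j}-\mu,\qquad j\ge2,\quad k_1,\dots,k_j\in K.
\end{equation}
Each is analytic on $(0,\alpha_{ex})$. None vanishes identically, since $\mu_l\sim\alpha\beta_l$ as $\alpha\to0$. Choose $J\geq2$ with $2r^J<\inf_D|\mu|$. Since $|\mu_l|\le r$ and $\mu_l\to0$ uniformly on $D$ as $l\to\infty$, all but finitely many divisors have modulus at least $|\mu|/2$ on $D$. After shrinking $D$, none vanishes on $D\setminus\{\alpha_1\}$.

We seek a polynomial $Q_\alpha(\xi)=\xi_k+Q_2(\xi)+\dots+Q_{J-1}(\xi)$, with $Q_j$ homogeneous of degree $j$, such that
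$$
Y_\alpha:=Q_\alpha\circ f_\alpha-\mu Q_\alpha=O(\|\xi\|^J).
$$
At degree $j$, this prescribes $Q_j\circ\Lambda_\alpha-\mu Q_j$ in terms of the lower degrees. Since $X$ is an $\ell^1$ space, a bounded symmetric $j$-linear form on $X$ is just a bounded symmetric array indexed by $K^j$. The operator in question multiplies its entries by (\ref{div}). So $Q_\alpha$ exists for $\alpha\in D\setminus\{\alpha_1\}$, and $(\alpha-\alpha_1)^MQ_\alpha$ is holomorphic on $D$ for some integer $M$. Define
$$
P_\alpha=\lim_{n\to\infty}\mu^{-n}Q_\alpha\circ f_\alpha^n=Q_\alpha+\sum_{n\ge0}\mu^{-n-1}Y_\alpha\circ f_\alpha^n .
$$
After multiplication by $(\alpha-\alpha_1)^M$, the terms are $O((r^J/|\mu|)^n)$, locally uniformly on $D\times B$. Hence $(\alpha-\alpha_1)^MP_\alpha(\xi)$ is holomorphic there, and
\begin{equation}\label{koe}
P_\alpha\circ f_\alpha=\mu P_\alpha,\qquad P_\alpha(\xi)=\xi_k+O(\|\xi\|^2).
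\end{equation}
When no divisor vanishes, (\ref{koe}) determines the germ $P_\alpha$ uniquely. Indeed, the lowest order term $Q$ of the difference of two solutions satisfies $Q\circ\Lambda_\alpha=\mu Q$, and so is zero. The local constructions therefore agree.

\emph{Step 3: the amplitudes.} For $s$ such that no divisor vanishes at $\alpha(s)$, put
$$
a_k(s)=\mu^{-m}P_{\alpha(s)}(q_m(s)).
$$
By (\ref{koe}), this is independent of $m$ for large $m$. Since $\alpha(s)$ is analytic and nonconstant, the omitted values of $s$ have no accumulation point in $(0,s_1)$, and $a_k$ is meromorphic on $(0,s_1)$. Again by (\ref{koe}),
\begin{equation}\label{amp}
A_{m,k}=a_k\mu_k^m+O(r^{2m})\qquad\text{for every }r>\rho.
\end{equation}

For small $s$, both $\rho$ and $|\mu_k|$ are of order $\alpha$, so $\rho^2<|\mu_k|$. Then no divisor vanishes, and (\ref{amp}) and (\ref{onemode}) give
$$
a_k=\lim_{m\to\infty}\mu_k^{-m}A_{m,k}=c_k+O(\alpha)\ne0.
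$$
Thus $a_k$ is not identically zero. Its zeros and the omitted values have no accumulation point in $[0,s_1)$. We exclude them for both values of $k$, and set $a_\pm=a_{k_\pm}$.

\emph{Step 4: the remainder.} Fix a remaining $s$, and choose $r$ with $r^2<\rho<r$. The one or two modes with $|\mu_k|=\rho$ are described by (\ref{amp}). Let $v_m$ be the projection of $q_m$ onto all the other modes. By Step 1,
$$
\|v_{m+1}\|\le\rho_2\|v_m\|+Cr^{2m}
$$
for large $m$, with $\rho_2<\rho$. Hence (\ref{asym}) holds for any $\rho'$ with $\max(\rho_2,r^2)<\rho'<\rho$. $\Box$

\section{Concluding remarks}

For all six standard potentials, the change of breather type at every allowed resonance is now proved, together with its direction. The same holds throughout the Laplace and Stieltjes classes wherever the oscillation is anharmonic.

The sums $S_\ell$ also account for the conflict between core and tail noted in \cite{HS}. The core is governed by $S_1$, in which all harmonics compete, and the tail by $S_\ell$ for large $\ell$, in which one harmonic dominates.

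Three questions remain. We have not counted the zeros of $S_1$ between resonances. Theorem \ref{tail} holds as far as a branch extends, but does not say how far that is. Finally, we do not know whether a dominant tail amplitude ever vanishes at one of the isolated points which that theorem excludes.

\section*{Appendix}

We collect the classical facts used above.

\emph{Nevanlinna representation} \cite{Do}. Let $f$ be holomorphic on $\C\setminus\{w\in\R:|w|\ge1\}$, real on $(-1,1)$, and such that $\im f\ge0$ for $\im w>0$. Then there is a finite positive measure $\eta_0$ with
$$
f(w)=f(0)+\int_{[-1,1]}\frac{w\,d\eta_0(r)}{1-rw}.
$$
This is the usual representation, written in terms of the reciprocal of the integration variable.

\emph{Elliptic oscillations.} For suitable $a>0$ and modulus $\kappa\in(0,1)$, the cubic, quartic and Frenkel-Kontorova oscillations satisfy, respectively,
\begin{align*}
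x(t+T/2)&=x_-+(x_+-x_-)\operatorname{sn}^2(at,\kappa),\\
x(t-T/4)&=x_+\operatorname{sn}(at,\kappa),\\
\dot x(t-T/4)&=2\kappa\operatorname{cn}(t,\kappa).
\end{align*}
With respect to their minimal periods, $\operatorname{sn}^2$ has all nonconstant cosine coefficients negative, $\operatorname{sn}$ has all odd sine coefficients positive, and $\operatorname{cn}$ has all odd cosine coefficients positive \cite[\S22.11]{DLMF}. This gives the signs stated in Theorem \ref{signs}.

\emph{Anharmonicity.} For an even potential of amplitude $a=x_+$,
$$
T=4\int_0^1\Big(2\int_v^1\frac{V'(aw)}a\,dw\Big)^{-1/2}dv.
$$
So $dT/dE>0$ whenever $V'(x)/x$ has negative derivative on $(0,x_+]$. This covers all the potentials of Theorem \ref{signs}(b). For the Morse and Lennard-Jones potentials, setting $e^{-x}$ or $(1+x)^{-6}$ equal to $1+\kappa\cos\phi$ gives
$$
T=\int_0^{2\pi}(1+\kappa\cos\phi)^{-b}\,d\phi,\qquad(\kappa^2,b)=(2E,1)\ \text{ or }\ (72E,7/6).
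$$
This is even and strictly convex in $\kappa$, so again $dT/dE>0$. For the cubic, $T=2\pi\,{}_2F_1(\frac16,\frac56;1;6E)$, which has positive Taylor coefficients. For each standard potential, $T\to2\pi$ at the bottom of the well and $T\to\infty$ at the top.

\begin{thebibliography}{99}
\bibitem{FW} S. Flach and C.R. Willis, ``Discrete breathers,'' Phys. Rep. {\bf 295} (1998) 181.
\bibitem{MA} R.S. MacKay and S. Aubry, ``Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators,'' Nonlinearity {\bf 7} (1994) 1623.
\bibitem{HS} M. Haskins and J.M. Speight, ``Breather initial profiles in chains of weakly coupled anharmonic oscillators,'' arXiv:nlin/0205050 (2002).
\bibitem{Fl} S. Flach, ``Obtaining breathers in nonlinear Hamiltonian lattices,'' Phys. Rev. E {\bf 51} (1995) 3579.
\bibitem{PS} D. Pelinovsky and A. Sakovich, ``Multi-site breathers in Klein--Gordon lattices: stability, resonances, and bifurcations,'' Nonlinearity {\bf 25} (2012) 3423.
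\bibitem{BM} C. Baesens and R.S. MacKay, ``Exponential localization of linear response in networks with exponentially decaying coupling,'' Nonlinearity {\bf 10} (1997) 931.
\bibitem{Gi} J. Ginibre, ``General formulation of Griffiths' inequalities,'' Commun. Math. Phys. {\bf 16} (1970) 310.
\bibitem{BBB} T.B. Benjamin, J.L. Bona and D.K. Bose, ``Solitary-wave solutions of nonlinear problems,'' Phil. Trans. R. Soc. Lond. A {\bf 331} (1990) 195.
\bibitem{Ja} G. James, ``Centre manifold reduction for quasilinear discrete systems,'' J. Nonlinear Sci. {\bf 13} (2003) 27.
\bibitem{Do} W.F. Donoghue, {\it Monotone Matrix Functions and Analytic Continuation} (Springer, 1974), chapter II.
\bibitem{DLMF} F.W.J. Olver et al. (eds.), {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010).
\end{thebibliography}

\end{document}
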